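# Learning About Social Disruption from Randomization Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** A policy is disruptive when it destroys relationships that would otherwise exist. We determine how much disruption can be established by an experiment that produces one treated network and one control network. We construct a lower confidence bound that is valid in finite samples for every pair of potential networks, with no model of link formation and no restriction on sparsity, clustering or degrees. In graphon models with growing degree it converges to the sharp bound. Its error is of the order of optimal graphon estimation, and no valid procedure improves on this by more than logarithmic factors. For bounded graphons the sharp bound is attained in polynomial time. A second bound allows strategic interactions and is asymptotically optimal even at bounded degree. We also show that assuming independent link errors across policies cannot raise a valid bound above our benchmark.

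## 1 Introduction

Interventions that change who studies or borrows with whom can hurt their intended beneficiaries by breaking existing relationships (Carrell, Sacerdote and West 2013; Banerjee et al. 2024). A comparison of link counts misses this damage whenever new links replace old ones. Auerbach and Cai (2023) therefore ask how many links a policy destroys, given networks from two randomly formed communities. They characterize the identified set by a quadratic assignment problem and relax it using eigenvalues.

Their analysis leaves open what a researcher can establish from the two networks. Their feasible bounds are not sharp. Their confidence intervals are pointwise asymptotic and require a dense parametric model. Their identified set also assumes that link errors are redrawn independently when the policy changes, so that ordinary turnover counts as disruption.

In this paper we remove these restrictions. Our first contribution is a lower confidence bound justified by the random assignment alone. The researcher fits a block model to each network by any method, matches the two fits, and subtracts an observable measure of misfit. The key step shows that, for an arbitrary network, a model that fits one random half also fits the other half.

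Our second contribution is to show that this bound is sharp and essentially optimal. Suppose that each community has $N$ agents of $k$ latent types and that link probabilities are at most $d/N$. Relative to $d$, our bound falls short of the sharp bound by

$$\frac1{\sqrt d}+\frac{k}{\sqrt{Nd}}+\sqrt{\frac kN}$$

up to a logarithm. Every valid procedure loses this much in the worst case, again up to logarithms. This is also the minimax rate for estimating a graphon known to have $k$ blocks (Klopp and Verzelen 2019), so dispensing with the model costs almost nothing in rate. These two contributions, Propositions 2–4, are our main result.

Our third contribution addresses computation and very sparse networks. Proposition 5 gives a polynomial-time version of the bound. Proposition 6 lets links depend on who else is in the community, and attains the best valid bound for that setting at every level of sparsity.

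Our work belongs to the literature on Fréchet–Hoeffding bounds for treatment effects (Heckman, Smith and Clements 1997; Fan and Park 2010). Closest in spirit are Ji, Lei and Spector (2023), whose dual bounds survive misspecification for independent units with observed covariates. The possibility of one-sided nonparametric inference on semicontinuous functionals is due to Donoho (1988). For the semicontinuity of graphon edit distance, see Lovász (2012).

For networks without a node correspondence, Agterberg, Tang and Priebe (2020), Nguen, Padilla and Amini (2024) and Dan (2026) study two-sample tests. Rioux, Goldfeld and Kato (2024) derive limit laws for Gromov–Wasserstein distances, and Hsiang (2026) imputes counterfactual networks under structural conditions. Sampling theorems for graph partitions include Goldreich, Goldwasser and Ron (1998), Barak et al. (2011) and Choi and Wolfe (2014). We know of no earlier bound on disruption that is both model-free and asymptotically sharp.

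Section 2 illustrates the problem and Section 3 gives the framework. Sections 4 and 5 contain the results, and Section 6 revisits the microfinance application. Proofs are in the appendix.

## 2 An illustration of the main problem

**Example 1.** Link each pair of agents independently with probability $1/2$, and let the policy change nothing. The two observed networks are independent random graphs. By Hoeffding's inequality and a union bound, with high probability every matching of control agents to treated agents loses about half of the control links. Matching individuals therefore reports large disruption. So does the assumption of independent errors, under which half of the links disappear whenever the policy changes. The true disruption is zero.

**Example 2.** Let control agents link with probability $q$, where $Nq$ is large. Let the policy create two equal factions, with link probability $2q$ within factions and zero between them. The expected number of links is essentially unchanged. But every equal division of the control agents separates about half of their links, so the policy must destroy about half.

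A procedure should report nothing in the first example and one half in the second. This suggests matching groups of agents. The difficulty is that the groups are chosen after seeing the data. We must show that the untreated agents would have formed similar groups, and we have no model to tell us so.

## 3 Main framework

### 3.1 Potential outcomes and the parameter of interest

There are $2N$ agents, with $N$ even. A *population* is a fixed pair $Y(0),Y(1)$ of symmetric binary matrices with zero diagonal, giving the links under the status quo and under the policy. A uniformly random set $T$ of $N$ agents is treated. The researcher observes $G_1$, the restriction of $Y(1)$ to $T$, and $G_0$, the restriction of $Y(0)$ to $T^c$.

For two matrices on the same $N$ agents, let $\gamma(A,A')=N^{-1}\sum_{i,j}(A_{ij}-A'_{ij})_+$. Our parameter is

$$D=\gamma\big(G_0,\;Y(1)|_{T^c}\big),$$

the average number of links that a control agent would lose under the policy.

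**Definition 1.** Fix $\alpha\in(0,1)$. A statistic $L$ is *valid* if $\mathbb P(L>D)\le\alpha$ for every population.

The only randomness here is the assignment. Validity extends by averaging to random populations drawn independently of $T$.

**Remark 1.** Exchanging the policies bounds the links created. Replacing $Y(1)$ by its complement bounds the surviving links from below, and hence bounds $D$ from above. Weighted networks are handled by thresholding.

### 3.2 A benchmark model

We use a model only to measure how informative a valid bound is. A *graph function*, or graphon, is a symmetric measurable function $W:\Omega^2\to[0,1]$ on a standard probability space. In the benchmark model,

$$Y_{ij}(s)=\mathbb 1\{\eta_{ij,s}\le W_s(w_{i,s},w_{j,s})\}.\tag{1}$$

The type pairs $(w_{i,0},w_{i,1})$ are i.i.d. across agents. The error pairs $(\eta_{ij,0},\eta_{ij,1})$ are i.i.d. across unordered pairs, have uniform marginals, and are independent of the types. Dependence across policies is unrestricted, and $W_0,W_1$ may vary with $N$. The observed networks are independent, with distributions determined by $W_0$ and $W_1$.

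We say that $W$ has *degree at most $d$* if $N\int W(w,w')\,dw'\le d$ for all $w$. Throughout, $1\le d\le N$.

A *$(k,\ell)$-block function* is a graph function of the form $\beta_{x(w)x(w')}$. Here $x$ takes at most $k$ values and the symmetric matrix $\beta$ has at most $\ell$ nonzero entries, where $1\le\ell\le k^2$. The probabilities of the labels are its *shares*. We regard a symmetric matrix as a function on its index set with the uniform distribution.

## 4 Identification

Define

$$\delta(W,W')=N\inf_\pi\iint\big(W(v,w)-W'(v',w')\big)_+\,d\pi(v,v')\,d\pi(w,w'),$$

where $\pi$ ranges over couplings of the two type distributions. This is a one-sided Gromov–Wasserstein distance (Mémoli 2011). Let $D^*=\delta(W_0,W_1)$.

**Proposition 1.** *Let $W_0$ and $W_1$ have degree at most $d$.*

*(a) The infimum of $\mathbb E D$ over models (1) with these graph functions is $(1-1/N)D^*$.*

*(b) Every valid $L$ satisfies $\mathbb P(L>D^*+t)\le\alpha+6d^2/(Nt^2)$ for all $t>0$.*

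*(c) Part (b) still holds if $\mathbb P(L>D)\le\alpha$ is required only in models (1) whose errors are independent across policies.*

We therefore call $D^*$ the sharp bound. Independent errors give a larger lower bound when the graph functions are known. Part (c) says that this gain is unavailable at any sample size unless the graph functions are also restricted.

## 5 Confidence bounds

### 5.1 Fits and residuals

Fix $(k,\ell,d)$ and a set $H$ of $N$ agents.

**Definition 2.** A *fit* on $H$ is a pair $(B,U)$, where $B$ is a $(k,\ell)$-block matrix on $H$ with row sums at most $d$, and $U\subseteq H$. A *test* on $U$ is a matrix

$$J_{ij}=\mathbb 1\{i,j\in I\text{ and }B'_{ij}>B''_{ij}\},$$

where $I\subseteq U$ and $B',B''$ are $(k,\ell)$-block matrices on $I$. The *residual* of the fit to a network $A$ on $H$ is

$$r=\frac1N\max_{J\text{ a test on }U}\big|\langle A-B,J\rangle\big|+\frac{2d}{N}|H\setminus U|,$$

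where $\langle\cdot,\cdot\rangle$ is the entrywise inner product.

In words, the residual compares fitted and actual link counts on every region where one block model exceeds another. This choice of tests follows Yatracos (1985). Agents who fit badly, such as hubs, can be left out of $U$ at a fixed price.

### 5.2 The proposed bound

**Proposition 2 (validity).** *Fix any population, any $(k,\ell,d)$ and any $u>0$. With probability at least $1-6e^{-u}$, all fits $(B_0,U_0)$ to $G_0$ and $(B_1,U_1)$ to $G_1$, with residuals $r_0$ and $r_1$, satisfy*

$$D\ \ge\ \delta(B_0,B_1)-r_0-17r_1-7d\sqrt{k/N}-51d\sqrt{u/N}.\tag{2}$$

The numbers $k$, $\ell$ and $d$ restrict only the fits. The population is arbitrary, and the right side of (2) is observed.

The idea of the proof is to introduce a third community $S$, made of half the treated agents and half the control agents. Under the policy, the smallest attainable residual is nearly the same on $T$, $S$ and $T^c$. Two good fits to the same network must agree where they overlap, and each overlap is a representative sample of both communities. The fit on $T$ therefore passes through $S$ to $T^c$.

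To avoid tuning, let $k\le N+1$, $\ell\le k^2$ and $d=2^{-j}N\ge1$ vary, with $j=0,1,\dots$, and take

$$u=\log\big(30k^2\ell^2(j+1)^2/\alpha\big).$$

Let $\hat L$ be the supremum of zero and the right side of (2) over all these triples and all fits. Since $(\pi^2/6)^3<5$, a union bound shows that $\hat L$ is valid.

**Proposition 3 (sharpness).** *Suppose (1). Let $K_0,K_1$ be any $(k,\ell)$-block functions of degree at most $d$, and put $a=N\|W_0-K_0\|_1+N\|W_1-K_1\|_1$. Then*

$$\mathbb E(D^*-\hat L)_+\le C\Big(a+\sqrt{d(1+\ell/N)\log 2k}+d\sqrt{k/N}\Big),$$

*where $C$ depends only on $\alpha$.*

**Example 3 (dense and sparse graphons).** Let $W_s=\min(1,\rho\kappa_s)$ for fixed integrable kernels $\kappa_s\ge0$, with $\rho\le1$ and $N\rho\to\infty$. Approximating $\kappa_s$ by step functions gives $\mathbb E(D^*-\hat L)_+=o(N\rho)$. Heavy-tailed degrees are allowed.

**Example 4 (sparse networks with clustering).** Let types be uniform on the $p$-dimensional torus, and let $W_s(w,w')=\phi_s((w-w')/\sigma)$. Here $\phi_s$ is even, Lipschitz and compactly supported, and the degree is $d\asymp N\sigma^p$. Cells of side about $\varepsilon\sigma$ give $a=O(\varepsilon d)$ and $k,\ell=O_\varepsilon(N/d)$. The loss is therefore $o(d)$ whenever $d/\log N\to\infty$.

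### 5.3 The rate cannot be improved

Let $\mathcal W(k,d)$ consist of pairs of block functions with at most $k$ labels and entries at most $d/N$. Put

$$R=\sqrt d+k\sqrt{d/N}+d\sqrt{k/N}.$$

On this class, Proposition 3 bounds the expected loss of $\hat L$ by $CR\sqrt{\log 2k}$.

**Proposition 4 (optimality).** *There are absolute constants $c,N_0>0$ with the following property. Let $\alpha\le1/10$, $N\ge N_0$ and $2\le k\le\sqrt{Nd}$. For every valid $L$, there is a pair in $\mathcal W(k,d)$ under which, with probability at least $3/4$,*

$$L\le D^*-c\max\big(\sqrt d,\ R/\log^3N\big).$$

For fixed $k$, the optimal loss is thus exactly of order $\sqrt d$. Together with Example 3, this shows that the sharp bound can be reached for all kernels if and only if the degree diverges.

### 5.4 Computing the bound

Proposition 2 allows any fit and any upper bound on its residual, so the supremum defining $\hat L$ need not be found. For each $k\le\sqrt{\log N}$ and each $d=2^{-j}N\ge 1$, set $\ell=k^2$ and process each observed network as follows.

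1. Let $U$ be the agents with at most $2d$ links. Delete the links of all other agents, and call the result $G'$.
2. Let $\hat G$ be a truncation of the spectral decomposition of $G'$ to the eigenvalues largest in magnitude, as in Chatterjee (2015).
3. Cluster the rows of $\hat G$ with a constant-factor $k$-means algorithm (Kanungo et al. 2004). Average $\hat G$ over the resulting blocks and clip to $[0,d/N]$ to obtain $B$.
4. Among the $N+1$ truncations, keep the one that minimizes
$$\bar r=k\|G'-\hat G\|_{\rm op}+\|\hat G-B\|_F+2d(N-|U|)/N.$$

Let $\tilde L$ be the largest of zero and the resulting right sides of (2), with $\bar r$ in place of $r$.

**Proposition 5.** *The bound $\tilde L$ is valid and uses polynomially many arithmetic operations and eigendecompositions. Suppose (1) with $W_s\le d/N$ and $d\to\infty$. For any $(K_0,K_1)\in\mathcal W(k,d)$ with $k\le\sqrt{\log N}$,*

$$(D^*-\tilde L)_+=O_p\big(k\sqrt d+N\|W_0-K_0\|_2+N\|W_1-K_1\|_2\big).$$

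Hence $\tilde L$ has the optimal rate for fixed $k$. Letting $k$ grow slowly shows that it reaches the sharp bound in Example 3 for all bounded kernels.

### 5.5 Strategic interactions and bounded degree

Now let each set $H$ of $N$ agents have its own potential networks $Y(0;H)$ and $Y(1;H)$. The data are $G_0=Y(0;T^c)$ and $G_1=Y(1;T)$, and $D=\gamma(G_0,Y(1;T^c))$.

Call such a population *$b$-stable* if replacing one member of $H$ changes at most $b$ links of $Y(1;H)$ among the other members. Nothing is assumed about $Y(0;H)$. A statistic is *$b$-valid* if it satisfies Definition 1 over all $b$-stable populations.

Let $\Lambda$ be the minimum of $\mathbb E\gamma(A,A')$ over all couplings of the $N$-agent network distributions generated by $W_0$ and $W_1$. Then $\Lambda\le D^*$.

**Proposition 6.** *(a) If the data follow (1) with degree at most $d$, then every $b$-valid $L$ satisfies $\mathbb P(L>\Lambda+t)\le\alpha+32d^2/(Nt^2)$ for all $t>0$.*

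*(b) There is a $b$-valid $L^\circ$, depending on no other tuning constant, such that in the setting of Proposition 3,*

$$\mathbb E(\Lambda-L^\circ)_+\le C\Big(a+(d+b+\log N)\sqrt{(k+\ell)\log N/N}\Big).$$

Take fixed bounded kernels, any $\rho$ with $1\le N\rho\le N$, and $b=O(N\rho)$. Then $L^\circ$ comes within $o(N\rho)$ of the ceiling in part (a). This includes networks of bounded average degree.

## 6 Empirical illustration

Auerbach and Cai apply their bounds to two villages from Banerjee et al. (2024). They conclude that microfinance altered between 16 and 23 percent of household pairs. Their outcome is the change in link status, with values $-1$, $0$ and $1$. The midpoints of the full-sample estimates in their Table 2, rescaled to sum to one, give the following marginal distributions.

| | $-1$ | $0$ | $1$ |
|---|---|---|---|
| Without microfinance | 0.033 | 0.896 | 0.070 |
| With microfinance | 0.041 | 0.891 | 0.069 |

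The two rows are less than $0.01$ apart in total variation. Two independent draws from the first row differ with probability about $0.19$. The reported disruption is thus about what independent errors would produce from the control distribution alone. The argument for Proposition 1(c) applies equally to three-valued outcomes, and shows that this component cannot be established without restricting the graph functions. This does not show that the program was harmless. We have not computed our bound on these data.

## 7 Conclusion

Random assignment by itself supports inference on social disruption that is valid in finite samples, asymptotically sharp and nearly rate-optimal.

Three limitations remain. Our upper and lower rates differ by logarithms when $k$ grows. The polynomial-time guarantee does not cover Example 4 or bounded degree. Finally, the constants in (2) are too large to be informative in a village of a few hundred households, and reducing them is the main practical task.

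## A Appendix: proofs of Propositions 1–6

The constant $C$ may change from line to line and depends at most on $\alpha$.

### A.1 Lemmas

Gluing couplings shows that $\delta$ satisfies the triangle inequality. On a common space, $\delta(W,W')\le N\iint(W-W')_+$. For block functions, $\delta$ depends only on the block matrices and the shares.

**Lemma 1.** *Let $F$ be a function of the $m$-element subsets of a $2m$-element set. Suppose that exchanging one element changes $F$ by at most $\lambda$. For a uniform subset, each of $F-\mathbb EF$ and $\mathbb EF-F$ exceeds $\lambda\sqrt{mu/2}$ with probability at most $e^{-u}$.*

*Proof.* Reveal the $m$ elements in turn. For two possible values of the next element, transposing them couples the completed sets so that they differ by at most one exchange. Each martingale increment therefore has conditional range at most $\lambda$. Apply the Azuma–Hoeffding inequality. ∎

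**Lemma 2.** *Let $K,K'$ have the same block matrix and shares $p,p'$. If $K$ has degree at most $d$, then $\delta(K,K')\le d\|p-p'\|_1$.*

*Proof.* Couple the labels so that they differ with probability $\|p-p'\|_1/2$. The integrand vanishes unless the labels differ at one of the two endpoints, and it is at most $K$. Integrate over the other endpoint. ∎

**Lemma 3.** *Label $N$ agents with at most $k$ labels, with shares $p$. Let $p^I$ be the shares in a uniform half $I$. With probability at least $1-e^{-u}$,*

$$\|p^I-p\|_1\le\xi:=\sqrt{k/N}+2\sqrt{u/N}.$$

*Proof.* The hypergeometric variance formula gives $\operatorname{Var}(p^I_x)\le p_x/N$ for each label $x$. So $\mathbb E\|p^I-p\|_1\le\sqrt{k/N}$. An exchange changes the norm by at most $4/N$. Apply Lemma 1 with $m=N/2$. ∎

**Lemma 4.** *Let $(B,U)$ and $(B',U')$ be fits to networks $A$ on $H$ and $A'$ on $H'$, with residuals $r$ and $r'$. For every $I\subseteq H\cap H'$,*

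$$\sum_{i,j\in I}(B_{ij}-B'_{ij})_+\le\sum_{i,j\in I}(A_{ij}-A'_{ij})_++N(r+r').$$

*Proof.* Let $I^\circ=I\cap U\cap U'$. The row sums of $B$ are at most $d$, so pairs that meet $I\setminus I^\circ$ contribute at most $2d(|H\setminus U|+|H'\setminus U'|)$ to the left side. The matrix $J_{ij}=\mathbb 1\{i,j\in I^\circ,\ B_{ij}>B'_{ij}\}$ is a test on both $U$ and $U'$. The remaining pairs contribute

$$\langle B-B',J\rangle=\langle B-A,J\rangle+\langle A-A',J\rangle+\langle A'-B',J\rangle.$$

The middle term is at most $\sum_{i,j\in I}(A_{ij}-A'_{ij})_+$. The claim follows from Definition 2. ∎

### A.2 Proposition 1

(a) Given the types, a link is destroyed with probability at least $(W_0-W_1)_+$. Equality holds when $\eta_{ij,0}=\eta_{ij,1}$. Integrate and minimize over the joint distribution of types.

(b) Use common errors and a coupling whose value is within $\epsilon$ of $D^*$. This does not affect the distribution of the data. Pairs with no common agent are independent, and a destroyed link must be present in $Y(0)$. Therefore

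$$\operatorname{Var}D\le4N^{-2}(Nd/2+Nd^2)\le6d^2/N.$$

Validity and Chebyshev's inequality give $\mathbb P(L>D^*+\epsilon+t)\le\alpha+6d^2/(Nt^2)$. Let $\epsilon\downarrow0$.

(c) Draw $M$ agents from the model used in (b). Regard their two realized networks as $\{0,1\}$-valued graph functions on $\{1,\dots,M\}$. Give each experimental agent one uniform type in this set, common to both policies. The errors now play no role, so they may be taken independent across policies, and $\mathbb P(L>D)\le\alpha$.

The $2N$ types are distinct with probability at least $1-2N^2/M$. On that event, averaging over the $M$ agents reproduces the population distribution in (b). Hence $\mathbb P(L>D)\le\alpha+2N^2/M$ in the model of (b). Let $M\to\infty$ and argue as before. ∎

### A.3 Proposition 2

*Step 1: the best residual concentrates.* For a set $H$ of $N$ agents, let $g(H)$ be the smallest residual of a fit to $Y(1)|_H$. The minimum exists by compactness. Fix a minimizer $(B_H,U_H)$ for every $H$.

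Suppose agent $i$ is replaced by agent $j$. Give $j$ the label of $i$, and use the set $U_H\setminus\{i\}$. Every test on this set was already a test on $U_H$, and at most one more agent is excluded. So an exchange changes $g$ by at most $2d/N$, whatever the degrees in $Y(1)$.

*Step 2: a third community.* For each realization of $T$, select fits $(B_0,U_0)$ and $(B_1,U_1)$ that violate (2) if there are any, and arbitrary fits otherwise. Next draw independent uniform halves $I\subset T$ and $I'\subset T^c$, and put $S=I\cup I'$.

The sets $T\setminus I$, $I$, $I'$ and $T^c\setminus I'$ form a uniform partition into quarters. So $T$, $S$ and $T^c$ are each uniformly distributed, and given $S$, the set $I$ is a uniform half of $S$.

Let $t=d\sqrt{2u/N}$. By Lemma 1, except with probability $3e^{-u}$, we have $g(T)\ge\mathbb Eg-t$ and $g(S),g(T^c)\le\mathbb Eg+t$. Since $g(T)\le r_1$, this gives

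$$g(S),\ g(T^c)\le r_1+2t.\tag{3}$$

Now apply Lemma 3 three times: to $B_1$ and $I$ given $T$, to $B_{T^c}$ and $I'$ given $T$, and to $B_S$ and $I$ given $S$. Except with probability $3e^{-u}$, all three discrepancies in shares are at most $\xi$. Work on the event that all six bounds hold.

*Step 3: passing the fit through $S$.* Write $B[I]$ for the restriction of $B$ to $I$. Its degree as a graph function is at most $2d$, because no share more than doubles. The shares of $B_S[I]$ and $B_S[I']$ average to those of $B_S$, so they differ by at most $2\xi$. Lemma 2 gives

$$\delta(B_{T^c},B_{T^c}[I'])\le d\xi,\qquad\delta(B_S[I'],B_S[I])\le4d\xi,\qquad\delta(B_1[I],B_1)\le2d\xi.$$

All three matrices are fits to restrictions of the same network $Y(1)$. Since $|I|=|I'|=N/2$, Lemma 4 gives

$$\delta(B_{T^c}[I'],B_S[I'])\le4\big(g(T^c)+g(S)\big),\qquad\delta(B_S[I],B_1[I])\le4\big(g(S)+r_1\big).$$

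Adding these five inequalities,

$$\delta(B_{T^c},B_1)\le4g(T^c)+8g(S)+4r_1+7d\xi.$$

*Step 4: comparing the policies.* Lemma 4 on $T^c$, with $A=G_0$ and $A'=Y(1)|_{T^c}$, gives $\delta(B_0,B_{T^c})\le D+r_0+g(T^c)$. By the triangle inequality and (3),

$$\delta(B_0,B_1)\le D+r_0+17r_1+26t+7d\xi.$$

As $26\sqrt2+14<51$, the selected fits satisfy (2). By the way they were selected, all fits do. ∎

### A.4 Proposition 3

Let $h=(1+\ell/N)\log2k$. Since $D^*\le a+d$ and $\hat L\ge0$, we may assume $h\le d$ and $k\le N$. Round $d$ up to the form $2^{-j}N$. We construct a fit with parameters $(k+1,\ell,d)$ to each $G_s$.

Let $p$ be the shares of $K_s$, and label each agent by the block containing its type. For each label $x$, keep as many agents as possible up to $\lfloor Np_x\rfloor$. Give the remaining $n_{\rm out}$ agents a new label with a zero row, and exclude them from $U_s$. With the block matrix of $K_s$, this defines $B_s$, whose row sums are at most $d$. Binomial variances give

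$$\mathbb En_{\rm out}\le\sqrt{kN}+k\le2\sqrt{kN}.$$

By Lemma 2, both $\delta(K_s,B_s)$ and $\delta(B_s,K_s)$ are at most $2dn_{\rm out}/N$. Hence

$$\mathbb E\big(D^*-\delta(B_0,B_1)\big)_+\le a+8d\sqrt{k/N}.$$

A test is determined by a set of agents, two labelings, the supports of two block matrices, and the weak ordering of their at most $2\ell$ nonzero entries. The logarithm of the number of tests on the whole community is therefore at most $CNh$.

Let $P$ be the conditional mean of $G_s$ given the types. For a test $J$ on $U_s$,

$$|\langle G_s-B_s,J\rangle|\le|\langle G_s-P,J\rangle|+\sum_{i\ne j}|W_s-K_s|(w_{i,s},w_{j,s})+N,$$

where the last term covers the diagonal. Given the types, $\langle G_s-P,J\rangle$ is a sum of independent centered variables bounded by $2$. Its variance is at most $2\sum P_{ij}$, and $\mathbb E\sum P_{ij}\le N(d+a)$. Bernstein's inequality, a union bound over tests and Jensen's inequality give

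$$\mathbb Er_s\le C\big(\sqrt{(d+a)h}+h\big)+a+1+4d\sqrt{k/N}\le C\big(a+\sqrt{dh}+d\sqrt{k/N}\big).$$

Finally, $u\le C(k+\log(j+2))$ and $d/N=2^{-j}$. So $d\sqrt{u/N}\le C(d\sqrt{k/N}+\sqrt d)$. Substitute these estimates into the definition of $\hat L$. ∎

### A.5 Proposition 4

We give one construction for each term of $R$. The first uses the second-moment argument familiar from block models (Mossel, Neeman and Sly 2015). The other two use moment matching (Lepski, Nemirovski and Spokoiny 1999; Cai and Low 2011). Perturbing the shares of well-separated blocks follows Klopp, Tsybakov and Verzelen (2017).

*Step 1: the term $\sqrt d$.* Let $q=d/(2N)$, $\varepsilon=1/(10\sqrt d)$ and $W_0\equiv q$. Let $W_1(z,z')=q(1+\varepsilon zz')$, where types are uniform signs. Then $D^*=\sqrt d/40$.

Compare this with $W_1\equiv q$. Put $\theta=\varepsilon^2q/(1-q)\le1/(100N)$. For independent uniform signs $\sigma_i$, the second moment of the likelihood ratio is

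$$\mathbb E\prod_{i<j}(1+\theta\sigma_i\sigma_j)\le\mathbb E\,e^{\theta(\sum_i\sigma_i)^2/2}\le(1-\theta N)^{-1/2}.$$

So the two data distributions are within $0.04$ in total variation. The second arises from populations with $Y(0)=Y(1)$, where $\mathbb P(L>0)\le\alpha$. Under the first, therefore, $L\le0$ with probability at least $0.86$.

If $k\le\log^6N$, then $R/\log^3N\le C\sqrt d$ and we are done. Assume otherwise, and set $m=\lceil\log N\rceil$.

*Step 2: two priors.* We construct symmetric distributions $\nu_0,\nu_1$ on $[-1,1]$ whose first $m$ moments agree, and such that

$$|t|\ge m^{-2}\ \text{ under }\nu_1,\qquad\mathbb E_{\nu_0}|t|\le2(1+\log m)m^{-3}.\tag{4}$$

Lagrange interpolation gives $f(m^{-2})=\sum_{j=0}^mc_jf(j^2)$ for polynomials $f$ of degree at most $m$, where $c_j=\prod_{l\ne j}(m^{-2}-l^2)/(j^2-l^2)$. Here $c_0>0$, and for $j\ge1$,

$$|c_j|\le\frac1{m^2j^2}\cdot\frac{2(m!)^2}{(m-j)!\,(m+j)!}\le\frac2{m^2j^2}.$$

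Let $\mu_0$ put mass $c_j$ on each $j$ with $c_j>0$. Let $\mu_1$ put mass $1$ on $1/m$ and mass $|c_j|$ on each $j$ with $c_j<0$. These measures have the same total mass, which is at least one, and the same even moments up to order $2m$. Normalize them, divide the variable by $m$, and attach a uniform sign. This gives $\nu_0$, $\nu_1$ and (4).

Now draw $t$ from $\nu_0$ or $\nu_1$, and then observe $n$ Bernoulli trials with success probability $q(1+\varepsilon t)$. Suppose $q\le1/2$, $\varepsilon\le1$ and $2nq\varepsilon^2\le1$. Expand the two likelihood ratios relative to Bernoulli$(q)$ trials in the orthogonal products of centered trials. Terms of degree at most $m$ cancel, so the squared $L^2$ distance is at most

$$4\sum_{j>m}\binom nj(2q\varepsilon^2)^j\le4/m!.$$

The two mixtures are thus within $(m!)^{-1/2}=o(N^{-2})$ in total variation. Summed over at most $k^2\le N^2$ independent such experiments, the distance is $o(1)$.

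*Step 3: reduction.* It suffices to build two priors on $\mathcal W(k,d)$ and a number $v>0$ such that:

- the two data distributions are within $o(1)$ in total variation;
- $\mathbb ED^*=o(v)$ under the first prior;
- $D^*\ge v$ with probability $1-o(1)$ under the second.

Under the first prior, generate the population with an optimal coupling and common errors. Markov's inequality and validity give $\mathbb P(L>v/2)\le\alpha+o(1)$. The same bound then holds under the second prior. So some pair in its support has $L\le D^*-v/2$ with probability at least $3/4$. All $o(\cdot)$ terms here and below are uniform in $k$ and $d$.

*Step 4: the term $k\sqrt{d/N}$.* Let $W_0\equiv q=d/(2N)$. Let $W_1$ have $k$ equal shares and entries $q(1+\varepsilon t_{xy})$, where the $t_{xy}=t_{yx}$ are independent draws from $\nu_0$ or $\nu_1$. Take $\varepsilon=k/(6\sqrt{Nd}\log N)$.

By Chernoff's bound, with probability $1-o(1)$ every label has at most $6(N/k)\log N$ agents. Given such labels, Step 2 applies to each pair of blocks. Since $W_0$ is constant,

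$$D^*=\frac{d\varepsilon}{2k^2}\sum_{x,y}(-t_{xy})_+.$$

Under $\nu_1$, at least a quarter of the entries are negative with probability $1-o(1)$. By (4), Step 3 applies with $v=d\varepsilon/(8m^2)$, which is of order $k\sqrt{d/N}/\log^3N$.

*Step 5: the term $d\sqrt{k/N}$.* Round $k$ down to a power of two. Let $M$ be the symmetric Sylvester–Hadamard matrix of order $k$, and put $\rho=d/N$. Give both graph functions the block matrix $\beta_{xy}=\rho(1+M_{xy})/2$.

Let $W_0$ have uniform shares $\bar p$. For $W_1$, group the labels in pairs and give each pair the shares $(1\pm\varepsilon t)/k$, with independent draws of $t$. Call these shares $p$. Take $\varepsilon=\sqrt{k/(12N\log N)}\le1/2$.

The network depends on the draws of $t$ only through the labels. With probability $1-o(1)$, each pair of labels has at most $12(N/k)\log N$ agents. Step 2 with $q=1/2$ then applies to the division within each pair. Let $\tau=\|p-\bar p\|_1/2$. Lemma 2 and (4) give $\mathbb ED^*=o(d\varepsilon/m^2)$ under $\nu_0$, while $\tau\ge\varepsilon/(2m^2)$ under $\nu_1$.

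Fix a coupling $\pi$ of $\bar p$ and $p$, and let

$$\Delta(x,x')=\sum_{y,y'}\pi_{yy'}|\beta_{xy}-\beta_{x'y'}|.$$

Distinct rows of $M$ differ in half their entries. So distinct rows of $\beta$ are at $L^1$ distance at least $\rho/4$ under either vector of shares. By the triangle inequality, the pairs with $\Delta(x,x')<\rho/8$ form a partial matching. Its $\pi$-mass is at most $\sum_{x'}\min(1/k,p_{x'})=1-\tau$. Hence $\iint|W_0-W_1|\ge\rho\tau/8$ under every coupling.

Since $\|M\|_{\rm op}=\sqrt k$, the means of $W_0$ and $W_1$ differ by at most

$$\tfrac\rho2\sqrt k\,\|p-\bar p\|_2\|p+\bar p\|_2\le2\rho\varepsilon/\sqrt k.$$

Use $z_+=(|z|+z)/2$ and $k\ge\frac12\log^6N$. Under $\nu_1$ and for large $N$,

$$D^*\ge d\varepsilon\Big(\frac1{32m^2}-\frac1{\sqrt k}\Big)\ge\frac{d\varepsilon}{40m^2}=:v.$$

This is of order $d\sqrt{k/N}/\log^{5/2}N$. Taking the largest of the three gaps proves the proposition. ∎

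### A.6 Proposition 5

*Validity.* A test $J$ has at most $k^2$ distinct nonzero rows, so its nuclear norm is at most $k\|J\|_F\le kN$. The observed network agrees with $G'$ on $U\times U$, and

$$|\langle G'-B,J\rangle|\le kN\|G'-\hat G\|_{\rm op}+N\|\hat G-B\|_F.$$

Hence $r\le\bar r$ and $\tilde L\le\hat L$.

*Running time.* The number $\delta(B_0,B_1)$ is the minimum of a quadratic function over a polytope with at most $2^{k^2}\le N$ faces. Take a minimizer lying in a face of smallest dimension. It is the unique stationary point on the affine hull of that face, since otherwise the function would be constant along a line through it that reaches a smaller face. It therefore suffices to solve one linear system per face and compare the feasible solutions.

*Accuracy.* We use Theorem 2.1 of Le, Levina and Vershynin (2017) in the following form. Let a network on $N$ agents have independent links with mean matrix $P$, whose entries are at most $d/N$. With probability at least $1-1/N$, every network $G'$ of maximum degree at most $2d$, obtained by deleting links incident to at most $10N/d$ agents, satisfies $\|G'-P\|_{\rm op}\le C_0\sqrt d$. The constant $C_0$ is absolute.

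Round $d$ up to the form $2^{-j}N$, fix $s$, and condition on the types. An agent has more than $2d$ links with probability at most $e^{-d/3}$. So with probability tending to one, $N-|U|\le10N/d$ and the theorem applies. Put $\theta=2C_0\sqrt d$, and let $\hat G$ retain the eigenvalues exceeding $\theta$ in magnitude.

Let $Q_{ij}=K_s(w_{i,s},w_{j,s})$ and $E=P-Q$. Then $Q$ has at most $k$ distinct rows, and $\mathbb E\|E\|_F^2\le N^2\|W_s-K_s\|_2^2+d$. By Weyl's inequality, $\hat G$ has rank at most $k+4\|E\|_F^2/\theta^2$. Write $Z=\hat G-Q$. Since $\|\hat G-P\|_{\rm op}\le3\theta/2$,

$$\|Z\|_F^2=\langle Z,\hat G-P\rangle+\langle Z,E\rangle\le\|Z\|_F\Big(\tfrac32\theta\sqrt{\operatorname{rank}Z}+\|E\|_F\Big).$$

Hence $\|Z\|_F\le C(\sqrt{kd}+\|E\|_F)$.

Let $\Pi$ be the projection that averages over the clusters found. The $k$-means guarantee gives $\|\hat G-\Pi\hat G\|_F\le C\|Z\|_F$, and so by symmetry $\|\hat G-\Pi\hat G\Pi\|_F\le2C\|Z\|_F$. Clipping does not increase the distance to $Q$. For this truncation, therefore,

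$$\bar r\le C(k\sqrt d+\|E\|_F),\qquad\|B-Q\|_F\le C(\sqrt{kd}+\|E\|_F).$$

The fit $B_s$ kept by the algorithm has no larger $\bar r$. By Lemma 4, it is within $2\bar r$ of $B$ in $\delta$, in both directions. Likewise, $B$ is within $\|B-Q\|_F$ of $Q$, and by Lemma 2, $Q$ is within $O_p(d\sqrt{k/N})$ of $K_s$. Also $K_s$ is within $N\|W_s-K_s\|_2$ of $W_s$. The last two terms of (2) are $O(\sqrt{kd})$. The triangle inequality completes the proof. ∎

### A.7 Proposition 6

Call $f$ *admissible* if it is invariant under relabeling and $f(A)-f(A')\le\gamma(A,A')$ for all networks on $N$ agents. The cost $\gamma$ satisfies the triangle inequality and vanishes on the diagonal. By Kantorovich duality, $\Lambda$ is therefore the maximum of $\mathbb Ef(G_0)-\mathbb Ef(G_1)$ over admissible $f$. Invariance is obtained by averaging over relabelings.

(a) Draw $Y(1)$ from $W_1$, and let $Y(1;H)$ be its restriction to $H$. For each $H$, draw $Y(0;H)$ from its conditional distribution given $Y(1;H)$ under an optimal coupling. This population is $0$-stable and generates the required data distribution.

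By complementary slackness, $D=f(G_0)-f(Y(1;T^c))$ almost surely for a maximizing $f$, and $\mathbb ED=\Lambda$. Under either graph function, resampling the type of agent $i$ together with $(\eta_{ij})_{j<i}$ changes only the links of $i$. It changes $f$ by at most $2/N$ times the larger of that agent's old and new degrees. The Efron–Stein inequality gives

$$\operatorname{Var}f\le4(d^2+d)/N\le8d^2/N.$$

So $\operatorname{Var}D\le32d^2/N$, and Chebyshev's inequality proves the claim.

(b) We compare concentrated statistics, as in Ghoshdastidar et al. (2017). We first cap degrees with a device used in node privacy (see Borgs, Chayes and Smith 2015). For admissible $f$ and an integer $m\le N$, let

$$f_m(A)=\max\{f(F):F\text{ a spanning subgraph of }A\text{ with maximum degree at most }m\}.$$

Intersecting $F$ with $A'$ shows that $f_m$ is admissible. Admissible functions are increasing, so $f_m\le f$, with equality when all degrees are at most $m$.

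Exchanging one agent changes $f_m(Y(1;H))$ by at most $2(m+b)/N$. To see this, delete from the best $F$ the links of the departing agent and the at most $b$ other links that disappear. Apply Lemma 1 to $T$ and $T^c$. With probability at least $1-2e^{-u}$,

$$D\ge f_m(G_0)-f_m(Y(1;T^c))\ge f_m(G_0)-f_m(G_1)-(m+b)\sqrt{8u/N}.\tag{5}$$

For each $k\le N$ and $\ell\le k^2$, list the pairs of $(k,\ell)$-block functions whose shares and entries are multiples of $N^{-4}$. There are at most $N^{C(k+\ell)}$ of them. Choose a maximizing $f$ for each listed pair, and take $u=C'(k+\ell)\log N$. Let $L^\circ$ be the largest of zero and the right sides of (5), over all listed pairs and all $m$. For $C'$ large enough, a union bound shows that $L^\circ$ is $b$-valid.

For accuracy, assume $k\le N$, since otherwise the claim follows from $\Lambda\le a+d$. Round $K_0,K_1$ to a listed pair $K'_0,K'_1$. This moves each by at most $C/N$ in $\delta$, in both directions. Let $f$ be the function chosen for this pair, and take $m=\min(N,\lceil C(d+\log N)\rceil)$.

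By Chernoff's bound, a draw from $K'_0$ has a degree above $m$ with probability at most $N^{-2}$. Since $0\le f-f_m\le N$,

$$\mathbb E_{K'_0}f_m-\mathbb E_{K'_1}f_m\ge\Lambda(K'_0,K'_1)-1/N.$$

Replacing $K'_s$ by $W_s$ changes each side by at most $a+C/N$, by admissibility and the triangle inequality. Thus

$$\mathbb E[f_m(G_0)-f_m(G_1)]\ge\Lambda-2a-C/N.$$

By the Efron–Stein inequality, $f_m(G_s)$ has standard deviation at most $Cm/\sqrt N$. Subtracting the penalty in (5) gives the result. ∎
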